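\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mk}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\Oo}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{mainthm}{Main theorem}

\begin{document}

\title[A short classification of cohomogeneity-one actions]{A short proof of the classification of cohomogeneity-one actions on symmetric spaces of noncompact type}
\author{Claude}
\date{Autonomous unpublished manuscript}

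\begin{abstract}
We give a short proof of the classification, completed by Sanmart\'in-L\'opez and Solonenko, of cohomogeneity-one actions on symmetric spaces of noncompact type. It does not use the earlier structure theorems for such actions, and it treats all root systems other than $\mathrm{G}_2$ at once.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{cohomogeneity-one action}, or \emph{C1-action}, we mean a proper isometric action of a connected Lie group whose largest orbits are hypersurfaces. Such actions turn invariant partial differential equations into ordinary ones, and they account for the homogeneous hypersurfaces of the ambient space. One would therefore like to list them up to \emph{orbit equivalence}, that is, up to an isometry carrying the orbits of one action onto those of another. Hsiang and Lawson \cite{HL71} did this for spheres, and Kollross \cite{Kol02} for irreducible symmetric spaces of compact type.

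For symmetric spaces of noncompact type, the list was assembled in stages. Real hyperbolic spaces go back to Cartan \cite{Car38}, and the other spaces of rank one were settled in \cite{BB01,BT07,DDR21}. Actions without singular orbits were classified in \cite{BT03,BDT10}, and those with a totally geodesic singular orbit on an irreducible space in \cite{BT04}. Berndt and Tamaru \cite{BT13} then introduced the canonical extension and the nilpotent construction. D\'iaz-Ramos, Dom\'inguez-V\'azquez, and Otero \cite{DDO23} sharpened their results, leaving only the problem of finding all the subspaces to which the nilpotent construction applies. Sanmart\'in-L\'opez and Solonenko \cite{SS25} solved that problem and so finished the classification. Spaces of mixed type have since been treated in \cite{OST26}.

The proof in \cite{SS25} starts from \cite{DDO23}, which rests on \cite{BT03,BDT10,BT13}. It continues with a structure theorem for transitive groups, an elimination procedure for root vectors, and an analysis of roots, multiplicities, and shape operators for each type of root system. We know of no other proof. The purpose of this article is to replace this whole chain with one direct argument.

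We first describe the actions on the list; Section \ref{sec:prelim} has the details of the notation. Write $M=G/K$, where $G=I^0(M)$ and $K$ is the stabilizer of $o\in M$. Fix an Iwasawa decomposition $\mk g=\mk k\oplus\mk a\oplus\mk n$, with restricted roots $\Sigma$ and simple roots $\Lambda$. We name actions by their Lie algebras: the orbits of a subalgebra of $\mk g$ are those of the corresponding connected subgroup.

A line $\ell\subseteq\mk a$, or a line $\ell_\alpha\subseteq\mk g_\alpha$ with $\alpha\in\Lambda$, gives a subalgebra
\[
\mk h_\ell=(\mk a\ominus\ell)\oplus\mk n,\qquad\text{respectively}\qquad \mk h_\alpha=\mk a\oplus(\mk n\ominus\ell_\alpha).
\]
A subset $\Phi\subseteq\Lambda$ determines a parabolic subalgebra $\mk q_\Phi=\mk l_\Phi\oplus\mk n_\Phi$ with graded nilradical $\mk n_\Phi=\bigoplus_{\nu\ge1}\mk n_\Phi^\nu$, a subspace $\mk a_\Phi\subseteq\mk a$, and a \emph{boundary component} $B_\Phi\subseteq M$ with isometry algebra $\mk g'_\Phi$. The \emph{canonical extension} of a subalgebra $\mk r\subseteq\mk g'_\Phi$ is $\mk r^\Lambda=\mk r\oplus\mk a_\Phi\oplus\mk n_\Phi$. On a product of two homothetic irreducible spaces, a \emph{diagonal action} is the action of the graph of an isomorphism between their isometry algebras.

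We need only a special case of the nilpotent construction. Let $M$ be irreducible, $\alpha\in\Lambda$, $\Phi=\Lambda\setminus\{\alpha\}$, and $\mk k_\Phi=\mk k\cap\mk l_\Phi$. Call a subspace $\mk v\subseteq\mk n_\Phi^1$ \emph{stable} if $\dim\mk v\ge2$ and
\begin{enumerate}[(S1)]
\item $\mk g'_\Phi\oplus\mk a_\Phi$ normalizes $\mk v$,
\item $\mk v=\R\xi\oplus[N_{\mk k_\Phi}(\mk v),\xi]$ for some nonzero $\xi\in\mk v\cap\mk g_\alpha$.
\end{enumerate}
A stable subspace yields a C1-action with a singular orbit through $o$, namely that of
\[
\mk h_{\mk v}=N_{\mk l_\Phi}(\mk u)\oplus\mk u,\qquad \mk u=\mk n_\Phi\ominus\mk v.
\]

Two instances appear on the list. On a space $B$ of rank one, (S1) is automatic, and (S2) says that $\mk v\subseteq\mk g_\alpha$ is \emph{protohomogeneous}: its normalizer in $Z_K(\mk a)$ is transitive on its unit sphere. Let $\mathcal M_B$ be the family of those actions $\mk h_{\mk v}$ on $B$ whose singular orbit is not totally geodesic. Up to orbit equivalence, these families have the known parametrizations \cite{BB01,BT07}
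\begin{align*}
\mathcal M_{\C H^{n+1}}&=(0,\tfrac\pi2)\times\{2,4,\dots,2\lfloor\tfrac n2\rfloor\}\ \sqcup\ \{\tfrac\pi2\}\times\{2,3,\dots,n\},\\
\mathcal M_{\Oo H^2}&=\{2,3,6,7\}\ \sqcup\ [0,1]\times\{4\},
\end{align*}
and $\mathcal M_{\Hq H^{n+1}}$ is described by quaternionic K\"ahler angles in \cite[Th.~A]{DDR21}. The second instance occurs when $\Sigma$ is of type $\mathrm G_2$, $\alpha$ is short, and $\mk v=\mk n_\Phi^1$. The group with Lie algebra $\mk h_{\mk v}=\mk l_\Phi\oplus\mk n_\Phi^2\oplus\mk n_\Phi^3$ is then denoted by $H_{2,0}$.

\begin{mainthm}[\cite{SS25}]
Let a connected Lie group $H$ act properly and isometrically on a symmetric space $M$ of noncompact type. The action has cohomogeneity one if and only if it is orbit-equivalent to one of these:
\begin{enumerate}[\normalfont(a)]
\item the action of $\mk h_\ell$, for a line $\ell\subseteq\mk a$;
\item the action of $\mk h_\alpha$, for a simple root $\alpha$;
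\item the canonical extension, from an irreducible boundary component, of a C1-action with a totally geodesic singular orbit;
\item the canonical extension of a diagonal action on a boundary component that is a product of two homothetic spaces of rank one;
\item the action of $H_i\times\prod_{l\ne i}I^0(M_l)$, where $M=\prod_lM_l$ is the de Rham decomposition and either
\begin{enumerate}[\normalfont(1)]
\item $M_i$ and its boundary component $B$ form a row of Table \ref{table}, and $H_i$ is the canonical extension to $M_i$ of a member of $\mathcal M_B$; or
\item $M_i$ is $\mathrm G_2^2/\mathrm{SO}(4)$ or $\mathrm G_2(\C)/\mathrm G_2$, and $H_i=H_{2,0}$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llc}
\hline
$M_i$ & $B=B_{\{\alpha\}}$ & $(\dim\mk g_\alpha,\dim\mk g_{2\alpha})$\\
\hline
$\Gr^*(k,\C^{2k+n})$, \ $k\ge1$, $n\ge2$ & $\C H^{n+1}$ & $(2n,1)$\\
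$\mathrm{SO}(2n+1,\Hq)/\mathrm U(2n+1)$, \ $n\ge2$ & $\C H^3$ & $(4,1)$\\
$\mathrm E_6^{-14}/\mathrm{Spin}(10)\mathrm U(1)$ & $\C H^5$ & $(8,1)$\\
$\Gr^*(k,\Hq^{2k+n})$, \ $k,n\ge1$ & $\Hq H^{n+1}$ & $(4n,3)$\\
$\Oo H^2$ & $\Oo H^2$ & $(8,7)$\\
\hline
\end{tabular}
\medskip
\caption{The spaces in part (e)(1).}\label{table}
\end{table}

As in \cite{SS25}, the list may contain repetitions. The enumeration of the actions in (c) given in \cite{BT04} and the parametrizations of $\mathcal M_B$ are neither used nor reproved here.

Our strategy is to place $\mk h$ in a parabolic subalgebra that is as \emph{small} as possible, whereas \cite{BT13,DDO23,SS25} work with maximal ones. If $\mk h$ does not project onto $\mk g'_\Phi\oplus\mk a_\Phi$, minimality leads at once to (a)--(d). If it does, then after one conjugation $\mk g'_\Phi\oplus\mk a_\Phi$ normalizes $\mk h$, and (S1) follows. The admissibility condition, to which Section~4 of \cite{SS25} is devoted, never arises.

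\begin{thmA}\label{thm:A}
After conjugation by an element of $G$, every C1-action on $M$ has the same orbits as one of the actions {\normalfont(a)--(d)}, or as the canonical extension of $\mk h_{\mk v}$ for a stable subspace $\mk v$ on an irreducible boundary component.
\end{thmA}

It remains to understand stable subspaces. One inequality between roots shows that $\mk v$ almost always commutes with $\mk u$, and this makes the singular orbit totally geodesic.

\begin{thmA}\label{thm:B}
Let $M$ be irreducible, $\Phi=\Lambda\setminus\{\alpha\}$, and $\mk v\subseteq\mk n^1_\Phi$ stable. Then the singular orbit of $\mk h_{\mk v}$ is totally geodesic, unless
\begin{enumerate}[\normalfont(i)]
\item $M$ has rank one, $2\alpha\in\Sigma$, and $\mk v\neq\mk g_\alpha$; or
\item $\Sigma$ is of type $\mathrm G_2$, $\alpha$ is short, and $\mk v=\mk n^1_\Phi$.
\end{enumerate}
\end{thmA}

Several ingredients are borrowed. The use of Mostow's theorem on maximal subalgebras and of projections to the factors of a parabolic subalgebra comes from \cite{BT13}, as does the idea of conjugating $\mk h$ into the form $(\mk h\cap\mk l_\Phi)\oplus(\mk h\cap\mk n_\Phi)$. The treatment of diagonal actions follows \cite{DDO23}. Passing to a smallest parabolic subgroup is a standard device in the theory of complete reducibility \cite{Ser05}. The observation that the weights of $\mk v$ differ by roots, and the aim of proving that the singular orbit is totally geodesic, are from \cite[Sect.~6]{SS25}, where a form of (S1) is reached at a late stage.

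Section \ref{sec:prelim} fixes notation and states the three classical results that we quote. Section \ref{sec:c1} collects elementary facts on C1-actions. Theorem \ref{thm:A} is proved in Section \ref{sec:smallest}, and Theorem \ref{thm:B} and the Main theorem in Section \ref{sec:stable}.

\section{Preliminaries}\label{sec:prelim}

This section recalls standard structure theory, for which we refer to \cite[Ch.~VI, VII]{Kna02}, \cite[Ch.~13]{BCO16}, and \cite[Sect.~2]{BT13}.

\subsection{Symmetric spaces of noncompact type}

Let $\mk g=\mk k\oplus\mk p$ be the Cartan decomposition at $o$, $\theta$ its involution, and $\mathcal B$ the Killing form. Orthogonal projections and complements $\ominus$ refer to the inner product $\ip XY=-\mathcal B(X,\theta Y)$, for which
\begin{equation}\label{eq:adjoint}
\ad(X)^*=-\ad(\theta X).
\end{equation}
On a simple Lie algebra, \eqref{eq:adjoint} determines the inner product up to scale. Rescaling the de Rham factors of $M$ changes neither $G$ nor the Levi-Civita connection, and all our orbit equivalences will be given by elements of $G$. We may therefore assume that the metric on $T_oM\cong\mk p$ is $\ip\cdot\cdot$.

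We have $\mk g=\mk g_0\oplus\bigoplus_{\lambda\in\Sigma}\mk g_\lambda$, where $\mk g_0=\mk k_0\oplus\mk a$ and $\mk k_0=Z_{\mk k}(\mk a)$. Let $\alpha^\sharp\in\mk a$ be dual to a root $\alpha$. For $X\in\mk g_\alpha$, \eqref{eq:adjoint} gives $[\theta X,X]=|X|^2\alpha^\sharp$, and hence
\begin{equation}\label{eq:norm}
|[\theta X,\eta]|^2=|[X,\eta]|^2+\ip\lambda\alpha\,|X|^2|\eta|^2\qquad(X\in\mk g_\alpha,\ \eta\in\mk g_\lambda).
\end{equation}

\begin{lem}\label{lem:generation}
The simple root spaces generate $\mk n$, and $Z_K(\mk a)$ is transitive on the lines in each $\mk g_\alpha$.
\end{lem}

\begin{proof}
Let $0\ne X\in\mk g_\alpha$ and $\ip\lambda\alpha>0$. By \eqref{eq:norm}, $\ad(\theta X)$ is injective on $\mk g_\lambda$, so $[X,\mk g_{\lambda-\alpha}]=\mk g_\lambda$ by \eqref{eq:adjoint}. Every positive root has positive inner product with some simple root, so the first claim follows by induction on the height. Taking $\lambda=\alpha$ gives $[\mk k_0,X]=\mk g_\alpha\ominus\R X$, which implies the second.
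\end{proof}

In particular, the choice of $\ell_\alpha$ affects $\mk h_\alpha$ only by a conjugation.

Write $\ip\lambda{\alpha^\vee}=2\ip\lambda\alpha/|\alpha|^2$. If $\Sigma$ is irreducible, possibly nonreduced, and not of type $\mathrm G_2$, then
\begin{equation}\label{eq:cartan}
|\ip\lambda{\alpha^\vee}|\le2\quad\text{for all non-proportional roots }\lambda,\alpha.
\end{equation}

\subsection{Parabolic subalgebras}

For $\Phi\subseteq\Lambda$, put $\mk a_\Phi=\bigcap_{\beta\in\Phi}\ker\beta$, and let $Z_\Phi\in\mk a_\Phi$ be the vector on which every root in $\Lambda\setminus\Phi$ equals $1$. The \emph{level} of a root $\lambda$ is $\lambda(Z_\Phi)$. The roots of level zero form the subsystem $\Sigma_\Phi$ generated by $\Phi$. We use the following facts.
\begin{itemize}
\item The eigenspaces of $\ad(Z_\Phi)$ for the eigenvalues $0$ and $\nu\ge1$ are $\mk l_\Phi$ and $\mk n_\Phi^\nu$. Every parabolic subalgebra is conjugate to some $\mk q_\Phi=\mk l_\Phi\oplus\mk n_\Phi$, and $\mk q_\Phi\cap\mk k=\mk k_\Phi:=\mk l_\Phi\cap\mk k$.
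\item There is an orthogonal decomposition into $\theta$-invariant ideals
\[
\mk l_\Phi=\mk g'_\Phi\oplus\mk a_\Phi\oplus\mk c_\Phi,
\]
where $\mk c_\Phi\subseteq\mk k_0$ and $\mk g'_\Phi$ is generated by the $\mk g_\lambda$ with $\lambda\in\Sigma_\Phi$. The algebra $\mk g'_\Phi$ is semisimple and is also generated by $\mk b_\Phi=\mk g'_\Phi\cap\mk p$. Its simple ideals are the $\mk g'_\Psi$, where $\Psi$ runs through the connected components of $\Phi$ in the Dynkin diagram.
\item We set $\mk l'_\Phi=\mk g'_\Phi\oplus\mk a_\Phi$. This subalgebra contains $\mk a$ and is generated by $\mk l_\Phi\cap\mk p=\mk b_\Phi\oplus\mk a_\Phi$. The orthogonal projection of $\mk q_\Phi$ onto $\mk l'_\Phi$, onto $\mk a_\Phi$, or onto an ideal of $\mk g'_\Phi$ is a homomorphism.
\item Let $G'_\Phi$, $A_\Phi$, $N_\Phi$ be the connected subgroups with Lie algebras $\mk g'_\Phi$, $\mk a_\Phi$, $\mk n_\Phi$. The orbit $B_\Phi=G'_\Phi\cdot o$ is totally geodesic. It is a symmetric space of noncompact type with simple roots $\Phi$ and root spaces $\mk g_\lambda$, $\lambda\in\Sigma_\Phi$.
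\item The group $A_\Phi N_\Phi$ acts freely on $M$, and its orbits are the fibers of a $G'_\Phi$-equivariant submersion $M\to B_\Phi$ that restricts to the identity on $B_\Phi$. This is the horospherical decomposition.
\end{itemize}

\subsection{Three classical results}

Apart from textbook material, the proof relies on the following.

\begin{thm}[Mostow]\label{thm:mostow}
A maximal proper subalgebra of a noncompact real simple Lie algebra is parabolic or is invariant under some Cartan involution.
\end{thm}

See \cite{Mos61} and \cite[Ch.~6, Th.~3.6]{OV94}; the two are combined in this way in \cite[Sect.~3]{BT13}.

\begin{thm}[Iwahori \cite{Iwa66}]\label{thm:iwahori}
An irreducible symmetric space of noncompact type that contains a totally geodesic hypersurface is a real hyperbolic space.
\end{thm}

The last result is read off from Cartan's list of symmetric spaces \cite[pp.~336--340]{BCO16}.

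\begin{thm}\label{thm:tables}
The irreducible spaces of noncompact type that have a simple root $\alpha$ with $2\alpha\in\Sigma$ and $\dim\mk g_\alpha\ge3$ are those of Table \ref{table}. The only ones whose Dynkin diagram contains a triple bond are $\mathrm G_2^2/\mathrm{SO}(4)$ and $\mathrm G_2(\C)/\mathrm G_2$.
\end{thm}

\section{Cohomogeneity-one actions}\label{sec:c1}

Here we check that the examples have cohomogeneity one and prove two lemmas for comparing orbits. A group acting properly has closed image in $G$, so we may work with closed connected subgroups of $G$. Recall that the cohomogeneity of a proper action equals that of any slice representation. In cohomogeneity one, the slice representation at a singular orbit is thus transitive on spheres, and singular orbits are isolated in the orbit space.

\subsection{Types of cohomogeneity-one actions}\label{sec:types}

The subalgebras $\mk h_\ell$ and $\mk h_\alpha$ have codimension one in $\mk a\oplus\mk n$. Since $AN$ is a simply connected solvable group acting simply transitively on $M$, they define C1-actions.

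The orbits of a canonical extension $\mk r^\Lambda$ are the preimages of the orbits of $\mk r$ under $M\to B_\Phi$. Canonical extension therefore preserves the codimensions of orbits.

An isomorphism between the isometry algebras of two irreducible spaces is induced by a homothety. So a diagonal action can be identified with the action of $I^0(B)$ on $B\times B$. Its orbits correspond, with the same codimensions, to those of an isotropy group on $B$. Hence its cohomogeneity is the rank of $B$.

The next lemma covers the nilpotent construction.

\begin{lem}\label{lem:slice}
Let $\Phi\subseteq\Lambda$, and let $\mk h=\mk d\oplus\mk u$ be a subalgebra, where $\mk d\subseteq\mk l_\Phi$ projects onto $\mk l'_\Phi$ and $\mk u\subseteq\mk n_\Phi$. Put $\mk v=\mk n_\Phi\ominus\mk u$. Then the normal space to the orbit through $o$ is $(1-\theta)\mk v$, and $\mk h\cap\mk k\subseteq N_{\mk k_\Phi}(\mk v)$. If the group of $\mk h$ is closed and $\mk v\ne0$, then the cohomogeneity is one if and only if
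\begin{equation}\label{eq:slice}
\mk v=\R\xi\oplus[\mk h\cap\mk k,\xi]
\end{equation}
for one, or equivalently every, nonzero $\xi\in\mk v$.
\end{lem}

\begin{proof}
The sum $\mk p=(\mk l_\Phi\cap\mk p)\oplus(1-\theta)\mk n_\Phi$ is orthogonal, and $1-\theta$ is a $\mk k_\Phi$-equivariant homothety on $\mk n_\Phi$. The tangent space of the orbit is $(1-\theta)\mk h=(\mk l_\Phi\cap\mk p)\oplus(1-\theta)\mk u$, which gives the normal space. The isotropy algebra $\mk h\cap\mk k\subseteq\mk k_\Phi$ preserves $\mk u=\mk h\cap\mk n_\Phi$ and hence $\mk v$, and the slice representation is its representation on $\mk v$. Condition \eqref{eq:slice} says that the orbit of $\xi$ is open in its sphere.
\end{proof}

A $\theta$-invariant subalgebra of $\mk l_\Phi$ normalizes $\mk u$ if and only if it normalizes $\mk v$, by \eqref{eq:adjoint}. So for a stable $\mk v$, the algebra $\mk h_{\mk v}$ contains $\mk l'_\Phi$ and $N_{\mk k_\Phi}(\mk v)$. Its group is closed, and Lemma \ref{lem:slice} shows that it defines a C1-action with a singular orbit through $o$.

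\subsection{Comparing orbits}

An orbit of a Lie group of isometries is complete. It therefore equals any connected submanifold of the same dimension that contains it.

\begin{lem}\label{lem:same}
Let $\mk h\subseteq\mk h'\subseteq\mk g$ be subalgebras. If $\mk h$ defines a C1-action and $\mk h'$ is not transitive on $M$, then they have the same orbits.
\end{lem}

\begin{proof}
No orbit of $\mk h'$ is open, so each hypersurface orbit of $\mk h$ is an orbit of $\mk h'$. Any other orbit of $\mk h'$ is a connected union of singular orbits of $\mk h$. As these are isolated, it is a single one.
\end{proof}

\begin{lem}\label{lem:descent}
Let $\mk h\subseteq\mk q_\Phi$ define a C1-action, let $\Psi$ be a union of connected components of $\Phi$, and let $\rho\colon\mk q_\Phi\to\mk g'_\Psi$ be the orthogonal projection. Suppose that a subalgebra $\mk r\subseteq\mk g'_\Psi$ contains $\rho(\mk h)$ and is not transitive on $B_\Psi$. Then $\mk h$ and $\mk r^\Lambda$ have the same orbits, and the orbits of $\mk r$ in $B_\Psi$ are those of a C1-action.
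\end{lem}

\begin{proof}
The ideal $\ker\rho$ contains $\mk a_\Psi\oplus\mk n_\Psi$, and both project onto $\mk p\ominus\mk b_\Psi$ in $\mk p$. Since $\mk q_\Phi$ is transitive on $M$, all orbits of its ideal $\ker\rho$ have the same dimension, namely $\dim A_\Psi N_\Psi$. They are thus the orbits of $A_\Psi N_\Psi$. It follows that $\mk r\oplus\ker\rho$ has the same orbits as $\mk r^\Lambda$. This subalgebra contains $\mk h$ and is not transitive, so Lemma \ref{lem:same} applies. The orbits of $\mk r$ are the intersections of those of $\mk h$ with $B_\Psi$. They are closed, so they are also the orbits of the closure of the group of $\mk r$, which acts properly.
\end{proof}

\section{The smallest parabolic subalgebra}\label{sec:smallest}

In this section we prove Theorem \ref{thm:A}. Let $\mk h\subseteq\mk g$ define a C1-action. Among the subsets $\Phi\subseteq\Lambda$ for which $\mk q_\Phi$ contains a conjugate of $\mk h$, choose one with the fewest elements; the choice $\Phi=\Lambda$ is allowed. Replace $\mk h$ by that conjugate, so that $\mk h\subseteq\mk q_\Phi$. All further conjugations will preserve $\mk q_\Phi$. We distinguish two cases according to the projection of $\mk h$ to $\mk l'_\Phi$.

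\subsection{The projection is not surjective}

\begin{prop}\label{prop:notonto}
If $\mk h$ does not project onto $\mk l'_\Phi$, then a conjugate of $\mk h$ has the same orbits as one of the actions {\normalfont(a)--(d)}.
\end{prop}

\begin{proof}
A subalgebra of $\mk g'_\Phi\oplus\mk a_\Phi$ that projects onto $\mk g'_\Phi$ has $\mk g'_\Phi$ as its derived algebra. If it also projects onto $\mk a_\Phi$, it is everything. So one of the following three cases occurs.

\smallskip
\textsc{Case 1:} \emph{$\mk h$ does not project onto $\mk a_\Phi$.} Then $\mk h$ is orthogonal to a line $\ell\subseteq\mk a_\Phi$. The subalgebra $\mk q_\Phi\ominus\ell$ contains both $\mk h$ and $\mk h_\ell$, and its orbit through $o$ is orthogonal to $\ell$. By Lemma \ref{lem:same}, all three have the same orbits. This is (a).

\smallskip
\textsc{Case 2:} \emph{$\mk h$ does not project onto some simple ideal $\mk g'_\Psi$ of $\mk g'_\Phi$.} Let $\mk r$ be a maximal proper subalgebra of $\mk g'_\Psi$ containing the projection. If $\mk r$ were parabolic, a conjugation by $G'_\Psi$ would move $\mk h$ into $\mk q_{\Phi\setminus\{\beta\}}$ for some $\beta\in\Psi$, contrary to the choice of $\Phi$. By Theorem \ref{thm:mostow} and the conjugacy of Cartan involutions, we may thus assume $\theta\mk r=\mk r$. The orbit of $\mk r$ through $o$ is then totally geodesic, with tangent space $\mk r\cap\mk p$. It is not all of $B_\Psi$, because $\mk b_\Psi$ generates $\mk g'_\Psi$. By Lemma \ref{lem:descent}, $\mk h$ has the same orbits as $\mk r^\Lambda$. If the totally geodesic orbit has codimension at least two, we obtain (c).

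Otherwise, $B_\Psi$ is a real hyperbolic space by Theorem \ref{thm:iwahori}, and $\Psi=\{\alpha\}$. The isotropy group of $B_\Psi$ is transitive on tangent hyperplanes, so we may assume
\[
\mk r\cap\mk p=\R\alpha^\sharp\oplus(1-\theta)(\mk g_\alpha\ominus\ell_\alpha).
\]
Being invariant under $\ad(\alpha^\sharp)$, $\mk r$ contains $\mk g_\alpha\ominus\ell_\alpha$. Thus $\mk h_\alpha\subseteq\mk r^\Lambda$, and Lemma \ref{lem:same} gives (b).

\smallskip
\textsc{Case 3:} \emph{$\mk h$ projects onto each simple ideal of $\mk g'_\Phi$, but not onto $\mk g'_\Phi$.} Let $\mk s$ be the projection of $\mk h$ to $\mk g'_\Phi$. The radical of $\mk s$ maps to zero in each simple ideal, so $\mk s$ is semisimple. Each simple ideal of $\mk g'_\Phi$ is then the isomorphic image of one simple ideal of $\mk s$, while the others map to zero in it. Since $\dim\mk s<\dim\mk g'_\Phi$, two simple ideals $\mk g'_{\Psi_1}$ and $\mk g'_{\Psi_2}$ come from the same simple ideal of $\mk s$. The projection $\mk r$ of $\mk h$ to their sum is the graph of an isomorphism. It acts on $B_{\Psi_1}\times B_{\Psi_2}$ with cohomogeneity equal to the rank of $B_{\Psi_1}$, and so not transitively. By Lemma \ref{lem:descent}, this rank is one and $\mk h$ has the same orbits as $\mk r^\Lambda$. This is (d).
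\end{proof}

\subsection{The projection is surjective}

\begin{prop}\label{prop:onto}
If $\mk h$ projects onto $\mk l'_\Phi$, then, after a conjugation by $N_\Phi$,
\[
\mk h=(\mk h\cap\mk l_\Phi)\oplus\mk u,\qquad \mk u=\mk h\cap\mk n_\Phi,
\]
where $\mk h\cap\mk l_\Phi$ projects onto $\mk l'_\Phi$ and $\mk l'_\Phi$ normalizes $\mk u$.
\end{prop}

\begin{proof}
We use the following observation twice.
\begin{equation}\label{eq:normal}
\text{If $Y\in\mk l_\Phi\cap\mk p$, $T\in\mk c_\Phi$, and $Y+T\in\mk h$, then $Y$ normalizes $\mk h$.}
\end{equation}
Indeed, $\ad(Y)$ is symmetric, $\ad(T)$ is skew-symmetric, and they commute. So $\ad(Y+T)$ is a normal operator, and its symmetric part $\ad(Y)$ is a polynomial in it.

By hypothesis, $\mk h$ contains an element $D+U$, where $D=Z_\Phi+T$, $T\in\mk c_\Phi$, and $U\in\mk n_\Phi$. On $\mk n_\Phi^\nu$, the operator $\ad(D)$ is $\nu$ plus a skew-symmetric operator, and so it is invertible. If $U_\nu$ is the lowest nonzero component of $U$, choose $X\in\mk n_\Phi^\nu$ with $[D,X]=U_\nu$. Then
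\[
e^{\ad(X)}(D+U)\in D+\bigoplus_{\mu>\nu}\mk n_\Phi^\mu.
\]
After finitely many such conjugations, none of which changes the projection of $\mk h$ to $\mk l_\Phi$, we have $D\in\mk h$.

By \eqref{eq:normal}, $\mk h$ is invariant under $\ad(Z_\Phi)$. This gives the splitting of $\mk h$, and so $\mk h\cap\mk l_\Phi$ projects onto $\mk l'_\Phi$. Now \eqref{eq:normal} applies to every $Y\in\mk l_\Phi\cap\mk p$. These vectors generate $\mk l'_\Phi$, which therefore normalizes $\mk h$ and hence $\mk u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:notonto}, we may assume that $\mk h$ is as in Proposition \ref{prop:onto}. The space $\mk v=\mk n_\Phi\ominus\mk u$ is normalized by $\mk l'_\Phi$. In particular, it is the sum of its intersections with the root spaces. By Lemma \ref{lem:slice}, it is nonzero and satisfies \eqref{eq:slice}. The space $\mk n\ominus\mk v=(\mk n\cap\mk g'_\Phi)\oplus\mk u$ is a proper subalgebra of $\mk n$, so by Lemma \ref{lem:generation} it does not contain all the simple root spaces. Hence there are $\alpha\in\Lambda\setminus\Phi$ and a nonzero $\xi\in\mk v\cap\mk g_\alpha$.

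If $\dim\mk v=1$, then $\mk h$ and $\mk h_\alpha=\mk a\oplus(\mk n\ominus\mk v)$ both lie in $N_{\mk l_\Phi}(\mk u)\oplus\mk u$, which is not transitive. Lemma \ref{lem:same} gives (b).

Suppose $\dim\mk v\ge2$. Let $\Psi$ be the connected component of $\Phi^+=\Phi\cup\{\alpha\}$ that contains $\alpha$, and let $\rho\colon\mk q_{\Phi^+}\to\mk g'_\Psi$ be the projection. The parabolic subalgebra of $\mk g'_\Psi$ determined by $\Psi\setminus\{\alpha\}$ has Levi part and nilradical
\[
\bar{\mk l}=\mk l_\Phi\cap\mk g'_\Psi=\rho(\mk l_\Phi),\qquad \bar{\mk n}=\mk n_\Phi\cap\mk g'_\Psi=\rho(\mk n_\Phi).
\]
Since $\mk g'_\Psi$ is a $\theta$-invariant simple ideal of $\mk l_{\Phi^+}$, each $X\in\mk l_\Phi$ acts on it as $\rho(X)$ does, and $\rho(\mk k_\Phi)\subseteq\bar{\mk l}\cap\mk k$. So \eqref{eq:slice} becomes
\[
\mk v=\R\xi\oplus[\rho(\mk h\cap\mk k),\xi].
\]
This shows that $\mk v$ lies in the first level of $\bar{\mk n}$ and satisfies (S2) in $\mk g'_\Psi$. It satisfies (S1) there because $\mk l'_\Phi$ contains $\mk g'_{\Psi\setminus\{\alpha\}}$ and $\mk a$. Thus $\mk v$ is a stable subspace on $B_\Psi$, and it defines a nontransitive subalgebra $\mk h_{\mk v}\subseteq\mk g'_\Psi$. Finally, $\rho(\mk u)=\bar{\mk n}\ominus\mk v$, and this space is normalized by $\rho(\mk h\cap\mk l_\Phi)\subseteq\bar{\mk l}$. Hence $\rho(\mk h)\subseteq\mk h_{\mk v}$. By Lemma \ref{lem:descent}, applied to $\Phi^+$, $\mk h$ has the same orbits as the canonical extension of $\mk h_{\mk v}$.
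\end{proof}

\section{Solving the stable nilpotent construction problem}\label{sec:stable}

We now prove Theorem \ref{thm:B} and deduce the Main theorem. Until the end of the proof of Theorem \ref{thm:B}, $M$ is irreducible, $\Phi=\Lambda\setminus\{\alpha\}$, $\mk v\subseteq\mk n_\Phi^1$ is stable, $\mk u=\mk n_\Phi\ominus\mk v$, and $\xi$ is as in (S2). By (S1), $\mk l'_\Phi$ normalizes $\mk v$ and $\mk u$, so each is the sum of its intersections with the root spaces. By (S2), $\mk v\subseteq\R\xi+[\mk l_\Phi,\xi]$. Therefore
\begin{equation}\label{eq:weights}
\mk v\cap\mk g_\lambda\neq0\quad\Longrightarrow\quad\lambda-\alpha\in\Sigma_\Phi\cup\{0\}.
\end{equation}

\begin{lem}\label{lem:tg}
If $[\xi,\mk u]=0$, then the singular orbit of $\mk h_{\mk v}$ is totally geodesic.
\end{lem}

\begin{proof}
The centralizer of $\mk u$ in $\mk v$ contains $\xi$ and is invariant under $N_{\mk k_\Phi}(\mk v)$. So $[\mk v,\mk u]=0$ by (S2). By \eqref{eq:adjoint}, this says that $[\mk u,\theta\mk u]\perp\mk v$. The $\theta$-invariant space $\mk e=\mk l'_\Phi\oplus\mk u\oplus\theta\mk u$ is orthogonal to $\mk v$, and $[\mk e,\mk e]\subseteq\mk e+[\mk u,\theta\mk u]$. Hence $[\mk e,\mk e]$ is orthogonal to $\mk v$ and $\theta\mk v$, and so to the normal space $(1-\theta)\mk v$.

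The Killing field of $X=X_{\mk k}+X_{\mk p}\in\mk g$ has value $X_{\mk p}$ and covariant derivative $\ad(X_{\mk k})$ at $o$. For $X,Y\in\mk h_{\mk v}$, the second fundamental form of the orbit at $o$ thus sends $(X_{\mk p},Y_{\mk p})$ to the normal component of $[X_{\mk k},Y_{\mk p}]$. It suffices to take $X,Y\in\mk l'_\Phi\oplus\mk u$, since this subalgebra projects onto the tangent space. Then $X_{\mk k},Y_{\mk p}\in\mk e$, and the normal component vanishes. The orbit is homogeneous, so it is totally geodesic.
\end{proof}

\begin{lem}\label{lem:acute}
If $\Sigma$ is not of type $\mathrm G_2$, then $\ip\lambda\alpha\ge0$ for every root $\lambda$ of positive level.
\end{lem}

\begin{proof}
Let $w$ be the longest element of the Weyl group of $\Sigma_\Phi$, and put $\delta=w\alpha$. The element $w$ is an involution, preserves levels, and maps $\Phi$ to $-\Phi$. For $\beta\in\Phi$, we get $\ip\delta\beta=\ip\alpha{w\beta}\ge0$, as distinct simple roots have nonpositive inner product.

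Since $w$ is induced by an element of $G'_\Phi$, which preserves $\mk v$, we have $\mk v\cap\mk g_\delta\ne0$. Now \eqref{eq:weights} and \eqref{eq:cartan} give $\ip{\delta-\alpha}{\alpha^\vee}\ge-2$, that is, $\ip\delta\alpha\ge0$. So $\delta$ is dominant. If $\lambda$ has positive level, then $w\lambda$ is a positive root, and $\ip\lambda\alpha=\ip{w\lambda}\delta\ge0$.
\end{proof}

\begin{lem}\label{lem:commute}
Suppose $\Sigma$ is not of type $\mathrm G_2$, and let $\eta\in\mk u\cap\mk g_\lambda$. If $\lambda\ne\alpha$, or if $M$ has rank at least two, then $[\xi,\eta]=0$.
\end{lem}

\begin{proof}
First let $\lambda\ne\alpha$, and assume $[\xi,\eta]\ne0$. Then $\lambda+\alpha$ is a root. It is not proportional to $\alpha$, because $3\alpha\notin\Sigma$. By \eqref{eq:cartan}, $\ip{\lambda+\alpha}{\alpha^\vee}\le2$, so Lemma \ref{lem:acute} forces $\ip\lambda\alpha=0$. By \eqref{eq:norm}, the vector $Y=[\theta\xi,\eta]\in\mk g_{\lambda-\alpha}$ is then nonzero. The root $\lambda-\alpha$ has nonnegative level and negative inner product with $\alpha$. By Lemma \ref{lem:acute} again, its level is zero. So $Y\in\mk g'_\Phi$, and $[\xi,Y]\in\mk v$ by (S1). But then
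\[
|Y|^2=\ip{[\theta\xi,\eta]}{Y}=-\ip\eta{[\xi,Y]}=0,
\]
a contradiction.

Now let $\lambda=\alpha$, and let the rank be at least two. Choose $\beta\in\Phi$ with $\ip\alpha\beta<0$ and a unit vector $X\in\mk g_\beta$. As $\alpha-\beta$ is not a root, $\theta X$ commutes with $\xi$ and $\eta$. The vector $[X,\eta]\in\mk u\cap\mk g_{\alpha+\beta}$ commutes with $\xi$ by the first part. Therefore so does
\[
[\theta X,[X,\eta]]=[[\theta X,X],\eta]=\ip\alpha\beta\,\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\Sigma$ is not of type $\mathrm G_2$ and that the singular orbit is not totally geodesic. By Lemmas \ref{lem:tg} and \ref{lem:commute}, $M$ has rank one and $[\xi,\mk u\cap\mk g_\alpha]\ne0$. So $2\alpha\in\Sigma$ and $\mk v\ne\mk g_\alpha$, which is (i).

If $\Sigma$ is of type $\mathrm G_2$, then $\mk g$ is the split algebra of that type over $\F=\R$ or $\C$, by Theorem \ref{thm:tables}. Write $\Phi=\{\beta\}$. Then $\mk g'_\Phi\cong\mk{sl}_2(\F)$, and $\mk n_\Phi^1=\bigoplus_k\mk g_{\alpha+k\beta}$ is the module $\F^2$ if $\alpha$ is short and $S^3\F^2$ if $\alpha$ is long. Both are irreducible over $\R$, so $\mk v=\mk n_\Phi^1$ by (S1). If $\alpha$ were long, $\lambda=\alpha+3\beta$ would violate \eqref{eq:weights}. This leaves (ii).
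\end{proof}

\begin{proof}[Proof of the Main theorem]
The listed actions have cohomogeneity one by Subsection \ref{sec:types}. For $H_{2,0}$, note that $\mk n_\Phi^1\cong\F^2$ is stable, since $\mathrm{SO}(2)$ or $\mathrm{SU}(2)$ is transitive on its unit sphere.

Conversely, let $H$ act with cohomogeneity one. By Theorem \ref{thm:A}, we may assume that it has the same orbits as the canonical extension of $\mk h_{\mk v}$, where $\mk v$ is a stable subspace on an irreducible boundary component $B_\Psi$. If the singular orbit of $\mk h_{\mk v}$ is totally geodesic, the action belongs to (c).

Suppose it is not. Being connected, $\Psi$ lies in the Dynkin diagram of one de Rham factor $M_i$. The canonical extension to $M$ is the product of the canonical extension $H_i$ to $M_i$ with the transitive groups $AN$ of the other factors. It thus has the same orbits as $H_i\times\prod_{l\ne i}I^0(M_l)$. Apply Theorem \ref{thm:B} to $B_\Psi$. In case (i), we have $\Psi=\{\alpha\}$, $2\alpha\in\Sigma$, and $\dim\mk g_\alpha>\dim\mk v\ge2$. By Theorem \ref{thm:tables}, $M_i$ and $B_\Psi$ form a row of Table \ref{table}, and $\mk h_{\mk v}$ belongs to $\mathcal M_{B_\Psi}$ by definition. This is (e)(1). In case (ii), Theorem \ref{thm:tables} shows that $M_i=B_\Psi$ is one of the two spaces of type $\mathrm G_2$, and $H_i=H_{2,0}$. This is (e)(2).
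\end{proof}

\end{document}
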